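\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\overline{\square}}
\newcommand{\Ox}{\mathcal O^\times}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\Zltr}{\Z_{\mathrm{ltr}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ptr}{\mathcal P^{\mathrm{tr}}}
\newcommand{\Pltr}{\mathcal P^{\mathrm{ltr}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
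\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\logDM}{\mathrm{logDM}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\lCor}{lCor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title[Cancellation for logarithmic motives]
{Cancellation for logarithmic motives and a presentation by ordinary sheaves}
\author{Claude}
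\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over every perfect field and with arbitrary coefficients we prove the
cancellation theorem for logarithmic motives. The Tate twist is fully
faithful on \(\logDM^\eff\), so effective log motives embed in the stable
category. Resolution of singularities is not assumed. We also describe
\(\logDM^\eff\) without log geometry. It is the category of complexes of
ordinary Nisnevich sheaves with transfers on which the points \(0\) and
\(\infty\) of the projective line induce homotopic restriction maps.
We deduce cancellation on the homotopy heart, a formula for projective-line
localization, and duality for smooth projective schemes in the effective
category.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Voevodsky's category \(\DM^\eff(k,R)\) is built from sheaves with transfers
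by contracting the affine line. The category \(\logDM^\eff(k,R)\) of Binda,
Park, and \O stv\ae r is built from sheaves with log transfers by contracting
the marked line \(\bx=(\Pp^1,\{\infty\})\). It represents theories, such as
Hodge cohomology, for which the affine line is not contractible. In both
categories the Tate object is defined by \(M(\Pp^1)=R\oplus R(1)[2]\), and
inverting it gives a stable category. Sheaves and cycles are objects and
morphisms of the effective category, while duality takes place in the stable
one. A cancellation theorem says that morphisms are the same in the two.
\cite{MVW,BPO}

Throughout, \(k\) is a perfect field and \(R\) is a commutative ring.
We use the dividing Nisnevich topology for log motives.
Section~\ref{sec:definitions} fixes the remaining notation.

\subsection{Cancellation}

Voevodsky proved that \(M\mapsto M(1)\) is fully faithful on
\(\DM^\eff(k,R)\). If \(k\) admits resolution of singularities, the motives
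of proper log schemes generate a copy of that category inside
\(\logDM^\eff(k,R)\). Opdan obtains a case of logarithmic cancellation
under this hypothesis and asks whether the theorem holds more generally.
Merici and Saito prove cancellation for morphisms of reciprocity sheaves,
with a twist defined through modulus sheaves. By a theorem of Saito,
reciprocity sheaves embed in the homotopy heart of \(\logDM^\eff(k,\Z)\).
\cite[Corollary~4.10]{Voevodsky} \cite[Theorem~8.2.17]{BPO}
\cite[\S4.5]{Opdan} \cite[Theorem~0.2]{MericiSaito} \cite{Saito}

\medskip
\noindent\textbf{Cancellation (Theorem~\ref{thm:cancel}).}
For all \(M,N\in\logDM^\eff(k,R)\), twisting is a bijection
\[
 \Hom(M,N)\xrightarrow{\sim}\Hom\bigl(M(1),N(1)\bigr).
\]
Hence \(\logDM^\eff(k,R)\to\logDM(k,R)\) is fully faithful.
There is no properness or boundedness hypothesis, and the characteristic
need not be invertible in \(R\).

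\medskip
Voevodsky defines a retraction of the twist on finite correspondences. It
acts on morphisms of motives because the Suslin complex computes them.
That description is unavailable for general log motives. From his proof we
keep the formal conclusion, which combines a retraction with the symmetry
of the Tate object. We construct the retraction in a different way.

A cohomology class on \(X\times\Pp^1\) with coefficients in
\(\Ztr(Y\times\Gm)\) is first replaced by principal parts, that is, by germs
of correspondences with poles along subsets finite over \(X\). The poles
are then removed from the \(Y\)-coordinate, and the retraction is the
divisor of the \(\Gm\)-coordinate. Both reductions rest on one observation.
After subsets finite over the base are deleted from the \(t\)-line, the
function \(1/(1+st)\) is regular for every \(s\in\Pp^1\), and it joins
\(1\) to \(0\). Near the generic point of the line, affine-line homotopies
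therefore become projective-line homotopies, and Voevodsky's theory of
\(\A^1\)-invariant presheaves applies there. This use of rational functions
is related to Gaitsgory's contractibility of spaces of rational maps and to
Suslin's rationally contractible presheaves.
\cite{Gaitsgory,Suslin}

\subsection{Restriction and the essential image}

Merici showed that restriction to trivial log structures is fully faithful
on the homotopy heart with transfers. Chen proves full faithfulness on
effective logarithmic spectra, without transfers, and describes the image
by diagrams of toric modifications. Building on this, Park identifies the
stable category \(\logSH\) with the category \(\MS\) of Annala, Hoyois,
and Iwasa. In \(\MS\), homotopies between sections of \(\Pp^1\) are derived
from blow-up excision and stability. Tang imposes such homotopies together
with blow-up excision.
\cite[Theorems~3.1 and~12.1 and Corollary~12.5]{Chen}
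\cite[Theorem~1.1]{Park} \cite[Theorem~4.1]{AHI} \cite{Tang}

\medskip
\noindent\textbf{Ordinary presentation (Theorem~\ref{thm:presentation}).}
Restriction identifies \(\logDM^\eff(k,\Z)\) with the full subcategory of
complexes \(F\) of ordinary Nisnevich sheaves with transfers for which
\[
 i_0^*,\,i_\infty^*:\RG_\Nis(-\times\Pp^1,F)\longrightarrow\RG_\Nis(-,F)
\]
are homotopic. Equivalently, effective log motives are obtained from
ordinary sheaves with transfers by imposing the single tensor relation
\(\Z(1)\simeq\Ox[-1]\). Thus one homotopy forces blow-up excision and a
unique extension to log schemes with log transfers. We first prove
cancellation in the ordinary category. It provides the deloopings needed to
apply the theorems of Chen and Park.

\medskip
Section~\ref{sec:ordinary} studies the ordinary category.
Sections~\ref{sec:principal} and~\ref{sec:trace} prove cancellation in it
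and use no log geometry. Section~\ref{sec:comparison} compares it with log
motives, and Section~\ref{sec:consequences} gives the consequences.

\section{Categories and statements on cancellation}\label{sec:definitions}

\subsection{Ordinary sheaves with transfers}

We work with \(\infty\)-categories, write \(\Map\) for mapping spectra and
\(\Hom=\pi_0\Map\), and regard complexes of abelian groups as spectra.
A quotient \(B/A\) in a stable category is a cofiber.
Let \(\Sm\) be the category of smooth separated \(k\)-schemes of finite
type and \(\cP\) the category of presheaves of spectra on it.
For \(V\in\Sm\) put \(F^V=F(-\times V)\). Presheaves are evaluated on local
and henselian local schemes by filtered colimits. Nisnevich sheaves are
closed under colimits in \(\cP\), and their equivalences are detected on
henselian local schemes.

Let \(\Ptr\) and \(\cN\) be the unbounded derived categories of presheaves
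and of Nisnevich sheaves with transfers. The second is the symmetric
monoidal localization of the first at the Nisnevich squares. Write
\(\gamma^*\) for the functors that forget transfers. For \(F\in\cN\) one
has \(\gamma^*F(X)=\RG_\Nis(X,F)=\Map(\Ztr(X),F)\)
\cite[Lectures~13--14]{MVW}.

Let \(t\) be the coordinate on \(\Pp^1\), and put
\(A_0=\Pp^1-\{\infty\}\) and \(A_\infty=\Pp^1-\{0\}\). These are
commutative monoids containing \(\Gm\), with absorbing elements \(0\) and
\(\infty\). Let \(T\subset\Ztr(\Pp^1)\) be the summand of cycles of degree
zero. It is the image of the idempotent \(e:[x]\mapsto[x]-[\infty]\).
The line bundle \(\mathcal O(1)\) gives \(c_1:\Ztr(\Pp^1)\to\Ox[1]\) in
\(\cN\). We use the same name for its restriction to \(T\).

Call a presheaf of spectra \(E\) \emph{\(\Pp^1\)-homotopy invariant} if
\(i_0^*,i_\infty^*:E^{\Pp^1}\to E\) are homotopic maps of presheaves.
This is weaker than \(\Pp^1\)-locality, which requires
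\(E\simeq E^{\Pp^1}\). For example, it holds for every \(\A^1\)-invariant
presheaf.

\subsection{Logarithmic motives and the inputs}

A \emph{smooth pair} is a smooth \(k\)-scheme with the log structure of a
strict normal crossings divisor. Let \(\logSH^\eff(k)\) be the category of
\(\bx\)-invariant dividing Nisnevich sheaves of spectra on smooth pairs
\cite{BPOh}. Let \(\MS_k\) be obtained by inverting the pointed projective
line in Nisnevich sheaves of spectra on \(\Sm\) with elementary blow-up
excision \cite{AHI,AHIdual}. Write \(\lambda^*\) for restriction to trivial
log structures and \(\lambda_\sharp\) for its left adjoint.
We rely on four results.

\begin{enumerate}
\item[(I1)] For a Nisnevich sheaf with transfers \(F\), the map from the
Suslin complex \(C_*F\) to \(\RG_\Nis(-,C_*F)\) is an equivalence on the
Zariski local rings of smooth schemes
\cite[Corollary~2.19, Theorem~13.8, and Proposition~13.10]{MVW}.
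\item[(I2)] Every \(\bx\)-invariant strict Nisnevich sheaf of spectra on
smooth pairs belongs to \(\logSH^\eff(k)\) \cite[Theorem~9.5]{Chen}.
\item[(I3)] The functor \(\lambda^*:\logSH^\eff(k)\to\cP\) is fully
faithful \cite[Theorem~12.1]{Chen}.
\item[(I4)] The functor \(\MS_k\to\logSH(k)\) induced by \(\lambda_\sharp\)
is an equivalence \cite[Theorem~1.1]{Park}.
\end{enumerate}

Let \(\Pltr\) be the derived category of presheaves with log transfers on
smooth pairs. This site suffices to define \(\logDM^\eff(k,\Z)\). On it,
dividing Nisnevich cohomology is the colimit of strict Nisnevich cohomology
over dividing covers, and has finite cohomological dimension
\cite[Proposition~4.7.5 and \S5.1]{BPO}. By (I2), \(\logDM^\eff(k,\Z)\) is
therefore the localization of \(\Pltr\) at the strict Nisnevich squares and
the maps \(\Zltr(Y\times\bx)\to\Zltr(Y)\). Its objects are the \(F\) with
\(\gamma^*F\in\logSH^\eff(k)\). The category \(\logDM(k,R)\) is obtained
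from \(\logDM^\eff(k,R)\) by formally inverting \(R(1)\).

\begin{theorem}[Cancellation]\label{thm:cancel}
For every perfect field \(k\) and commutative ring \(R\), the functors
\[
 (-)(1):\logDM^\eff(k,R)\to\logDM^\eff(k,R),\qquad
 \Sigma^\infty:\logDM^\eff(k,R)\to\logDM(k,R)
\]
are fully faithful.
\end{theorem}

\begin{theorem}[Ordinary presentation]\label{thm:presentation}
For every perfect field \(k\), the restriction
\(\lambda^*:\logDM^\eff(k,\Z)\to\cN\) is fully faithful. An object \(F\) is
in its essential image if and only if \(\gamma^*F\) is \(\Pp^1\)-homotopy
invariant. The left adjoint is the symmetric monoidal localization of
\(\cN\) at \(c_1:T\to\Ox[1]\).
\end{theorem}

Both proofs are completed in Section~\ref{sec:finish}.

\section{Projective-line homotopies with transfers}\label{sec:ordinary}

\subsection{Negligible presheaves}

The next two definitions apply to presheaves of pointed spaces or of
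spectra, with or without transfers, on either site. A map \(f:A\to B\) is
\emph{\(\Pp^1\)-null} if there is \(H:A\to B^{\Pp^1}\) with
\(i_0^*H\simeq f\) and \(i_\infty^*H\simeq0\). An object is
\emph{ind-contractible} if it is the colimit of a sequence of
\(\Pp^1\)-null maps.

Suppose a functor \(\Phi\) preserves zero objects and sequential colimits
and has a natural map \(\Phi(B^{\Pp^1})\to\Phi(B)^{\Pp^1}\) compatible
with the two evaluations. Then it preserves ind-contractible objects. This
applies to the forgetful functors and their left adjoints, to
sheafification, to \((-)^V\), and to tensoring with a fixed object.

Call \(K\in\cP\) \emph{negligible} if \(\Map(K,E)=0\) for every
\(\Pp^1\)-homotopy invariant Nisnevich sheaf \(E\). A \emph{weak
equivalence} is a map with negligible cofiber. Negligible objects are closed
under colimits and shifts, and include the presheaves with zero Nisnevich
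stalks. By Yoneda, a weak equivalence between \(\Pp^1\)-homotopy invariant
Nisnevich sheaves is an equivalence.

\begin{lemma}\label{lem:negligible}
An ind-contractible object of \(\cP\) is negligible. An ind-contractible
presheaf of spectra on smooth pairs has zero image in \(\logSH^\eff(k)\).
\end{lemma}

\begin{proof}
Let \(E\) be \(\Pp^1\)-homotopy invariant and let \(f:A\to B\) be
\(\Pp^1\)-null. The homotopy gives \(\Map(B,E)\to\Map(A,E^{\Pp^1})\), whose
two evaluations are \(f^*\) and zero. Thus \(f^*\) is null. A tower with null
transition maps has zero limit, which proves the first assertion. The
points \(0,\infty\) lift to \((\Pp^1,\{1\})\cong\bx\). Hence the objects of
\(\logSH^\eff(k)\) are \(\Pp^1\)-homotopy invariant, and the second
assertion follows in the same way.
\end{proof}

\subsection{Inverting the first Chern class}

Put \(P_X=X\times\Pp^1\). Let \(\cS(X)\) be the directed set of closed
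subsets of \(P_X\) that are finite over \(X\), and set
\[
 \cR(X)=\colim_{S\in\cS(X)}\Ox(P_X-S).
\]
The transfers of \(\Ox\) give transfers on \(\cR\). Divisors commute with
pullbacks and norms, and a relative divisor of degree zero is principal
locally on \(X\). As in \cite[Lecture~4]{MVW}, we obtain an exact sequence
of Nisnevich sheaves with transfers
\[
 0\longrightarrow\Ox\longrightarrow\cR\xrightarrow{\ \dv\ }T\longrightarrow0.
\]
On the two charts of the \(x\)-line, the divisor \([x]-[\infty]\) has
equations \(t-x\) and \(1-t/x\), with ratio \(-x\). So the class of the
extension is \(\pm c_1\), and \(\cofib(c_1:T\to\Ox[1])\simeq\cR[1]\).

\begin{lemma}\label{lem:rational}
In \(\Ptr\), the object \(\cR\) is a colimit of ind-contractible objects.
\end{lemma}

\begin{proof}
Let \(\cR_d\subset\cR\) be the subpresheaf of sets, pointed at \(1\), of
functions with degree at most \(d\) on every fiber. For \(f\in\cR_d(X)\),
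\(N=d+1\), and \(s\in\Pp^1\), put
\begin{equation}\label{eq:homotopy}
 f_s=\frac{f+st^N}{1+st^N}.
\end{equation}
With \(s=b/a\), neither \(af+bt^N\) nor \(a+bt^N\) vanishes identically on
a fiber over \(X\times\Pp^1_s\). Thus \(f_s\in\cR_{2d+1}(X\times\Pp^1_s)\).
We have \(f_0=f\), \(f_\infty=1\), and \(1_s=1\). So \(\cR\) is
ind-contractible as a presheaf of pointed spaces.

The forgetful functor \(U\) from connective objects of \(\Ptr\) to
presheaves of pointed spaces is conservative and preserves sifted colimits.
If \(F\) is its left adjoint, \(\cR\) is therefore the realization of the
bar construction with terms \((FU)^{n+1}\cR\). Each term is
ind-contractible.
\end{proof}

Let \(L:\cN\to\cW\) be the symmetric monoidal localization at \(c_1\).
Its kernel is generated under colimits and shifts by the objects
\(\cR\otimes\Ztr(Y)\). We regard \(\cW\) as a full subcategory of \(\cN\).
Put \(M(Y)=L\Ztr(Y)\) and \(\one=M(\Spec k)\), and keep the names \(T\) and
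\(\Ox\) for their images in \(\cW\). By construction \(L\) inverts
\[
 \kappa=(\deg,c_1):\Ztr(\Pp^1)\longrightarrow\Z\oplus\Ox[1].
\]

\begin{proposition}\label{prop:W}
\leavevmode
\begin{enumerate}
\item For \(F\in\cN\) and \(V\in\Sm\), the map
\((\gamma^*F)^V\to(\gamma^*LF)^V\) is a weak equivalence.
\item An object \(F\in\cN\) lies in \(\cW\) if and only if \(\gamma^*F\) is
\(\Pp^1\)-homotopy invariant.
\item The objects \(M(X)\) are compact generators of \(\cW\).
\end{enumerate}
\end{proposition}

\begin{proof}
The functor \(F\mapsto(\gamma^*F)^V\) preserves colimits and
ind-contractible objects. By Lemmas~\ref{lem:negligible}
and~\ref{lem:rational} it sends the kernel of \(L\) to negligible
objects. This proves (1).

Since \(\Pic(k)=0\) and \(L\kappa\) is invertible, all rational points
define the same map \(\one\to M(\Pp^1)\). For \(F\in\cW\), the object
\(F^{\Pp^1}\) is \(\uHom(M(\Pp^1),F)\), so \(\gamma^*F\) is
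\(\Pp^1\)-homotopy invariant. Conversely, if \(\gamma^*F\) is invariant,
the weak equivalence \(\gamma^*F\to\gamma^*LF\) is an equivalence. This
proves (2). The condition in (2) is stable under direct sums. Hence the
inclusion of \(\cW\) preserves colimits, and (3) follows.
\end{proof}

\subsection{Scaling and the symmetry of the Tate object}

Let \(a,\mathrm{pr}:\Gm\times\Pp^1\to\Pp^1\) be the scaling action and the
projection. The two pullbacks of \(\mathcal O(1)\) are isomorphic.
Therefore
\begin{equation}\label{eq:scaling}
 \kappa\circ a\simeq\kappa\circ\mathrm{pr}\ \text{ in }\cN,\qquad
 M(a)\simeq M(\mathrm{pr})\ \text{ in }\cW.
\end{equation}
Write \(\partial:\Ztr(\Pp^1)\to\Ztr(\Gm)[1]\) for the Mayer--Vietoris
boundary of the cover by \(A_0\) and \(A_\infty\). It satisfies
\(\partial e=\partial\) and \(\deg\circ\,\partial=0\).

\begin{lemma}\label{lem:swap}
In \(\cW\), the symmetry of \(T\otimes T\) is homotopic to the identity.
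\end{lemma}

\begin{proof}
Let \(j:T[-1]\to M(\Gm)\) be induced by \(\partial\), and let
\(r:M(\Gm)\to\Ox\) be given by the unit \(t\). The cocycle \(t\) generates
\(\Pic(\Pp^1)\), so \(rj=\pm c_1[-1]\) is invertible.

Let \(\mu,p_1,p_2:\Gm^2\to\Gm\) be multiplication and the projections.
Since \(\deg\circ j=0\), both projections vanish on \(j\otimes j\).
The cover is stable under scaling, so \eqref{eq:scaling} gives
\(\mu(\id\otimes j)=p_2(\id\otimes j)\). Thus \(\mu(j\otimes j)=0\) too.

Let \(q:M(\Gm)\to\Ox\otimes\Ox\) be the diagonal followed by
\(r\otimes r\), and let \(\sigma\) denote the symmetry. Expanding
\(r\mu=rp_1+rp_2\) gives
\[
 q(\mu-p_1-p_2)=(r\otimes r)(1+\sigma).
\]
Precomposition with \(j\otimes j\) shows that \(1+\sigma=0\) on
\(T[-1]\otimes T[-1]\). The two shifts contribute a sign, so \(\sigma=1\)
on \(T\otimes T\).
\end{proof}

\section{Principal parts on the projective line}\label{sec:principal}

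\subsection{Removing finite subsets}

A \emph{relative curve} is a pair \((X,U)\) of objects of \(\Sm\) with an
\'etale map \(U\to P_X\). A morphism is a map \(X'\to X\) together with a
map \(U'\to U\) over \(P_{X'}\to P_X\). For a presheaf \(Q\) on relative
curves, let \(\RG(Q)\in\cP\) be the presheaf
\(X\mapsto\RG_\Nis(P_X,Q(X,-))\). If \(Q\) takes values in abelian groups,
write \(H^0(Q)\) for the corresponding presheaf of sections of the
sheafification.

A presheaf \(F\) on \(\Sm\) gives the presheaf \((X,U)\mapsto F(U)\).
It also gives
\[
 F^\eta(X,U)=\colim_{S\in\cS(X)}F(U-S),
\]
where \(U-S\) is the complement of the inverse image of \(S\).
By continuity of Nisnevich cohomology, the stalks of \(\RG(Q)\) and
\(H^0(Q)\) are computed on \(P_X\) with \(X\) henselian local.

\begin{lemma}\label{lem:hensel}
Let \(X\) be a henselization of a smooth scheme. Let \(z\) run over the
closed points of the closed fiber of \(P_X\). Write \(P_z\) for the
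henselization at \(z\), and \(\eta_z\) for the generic point of its closed
fiber.
\begin{enumerate}
\item If \(Q\) is a filtered colimit of complexes of Nisnevich sheaves on
\(P_X\), each acyclic outside some \(S\in\cS(X)\), then
\(\RG_\Nis(P_X,Q)\simeq\bigoplus_zQ_z\).
\item Every closed subset of \(P_z\) not containing \(\eta_z\) maps into a
member of \(\cS(X)\).
\item For a presheaf \(F\) on \(\Sm\), both \(F^\eta(X,P_X)\) and the stalks
\(F^\eta_z\) are values of \(F\) on filtered colimits of Zariski local rings
of smooth schemes.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of \(\cS(X)\) is a finite disjoint union of henselian local
schemes. This gives (1) for a complex supported on it, and both sides commute
with filtered colimits.

A nonempty closed subset as in (2) comes from a closed subset of an \'etale
neighborhood of \(z\) that is quasi-finite over \(X\) at \(z\). Since \(X\)
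is henselian, the local scheme of the latter at \(z\) is finite over \(X\)
and henselian. It is thus the given subset, and its image belongs to
\(\cS(X)\).

By properness, a closed subset of \(P_X\) is finite over \(X\) exactly when
it misses the generic point of the closed fiber. So \(F^\eta(X,P_X)\) is the
value on the local ring at that point. By (2), \(F^\eta_z\) is the value on
the local ring of \(P_z\) at \(\eta_z\).
\end{proof}

The local rings in (3) are generally not henselian. The next proposition
shows that their Nisnevich cohomology contributes only a negligible
presheaf.

\begin{proposition}\label{prop:generic}
For a Nisnevich sheaf with transfers \(F\), the map of presheaves in \(X\)
\[
 F^\eta(X,P_X)\longrightarrow\RG(F^\eta)(X)
\]
is a weak equivalence.
\end{proposition}

\begin{proof}
For any complex of presheaves \(K\) on \(\Sm\), let \(\Theta(K)\in\cP\) be
the cofiber of the corresponding map. The functor \(\Theta\) preserves
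colimits.

Suppose that \(K\) has a map \(h:K\to K^{\A^1}\) whose values at \(1\) and
\(0\) are the identity and zero. The function \(\theta=1/(1+st)\) on
\(\Pp^1_s\times\Pp^1_t\) is regular outside a divisor \(\Sigma\) which maps
isomorphically to \(\Pp^1_s\). It equals \(1\) at \(s=0\) and \(0\) at
\(s=\infty\). For \(S\in\cS(X)\), the union
\(S'=(S\times\Pp^1_s)\cup(X\times\Sigma)\) belongs to
\(\cS(X\times\Pp^1_s)\). The composites
\[
 K(U-S)\xrightarrow{\ h\ }K\bigl((U-S)\times\A^1\bigr)
 \xrightarrow{(\mathrm{pr},\theta)^*}K(U\times\Pp^1_s-S')
\]
give a natural map \(K^\eta(X,U)\to K^\eta(X\times\Pp^1,U\times\Pp^1)\).
Its values at \(s=0,\infty\) are the identity and zero. Hence both
\(X\mapsto K^\eta(X,P_X)\) and \(\RG(K^\eta)\) have \(\Pp^1\)-null identity
maps, and \(\Theta(K)\) is negligible.

Scaling on \(\A^n\) provides such a map \(h\) for \(K=F^{\A^n}/F\). The
Suslin complex is the realization of the presheaves \(F^{\Delta^n}\), so
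\(\Theta(F)\to\Theta(C_*F)\) is a weak equivalence.

Put \(E=\RG_\Nis(-,C_*F)\) and \(K=\cofib(C_*F\to E)\). By (I1) and
Lemma~\ref{lem:hensel}(3), the complexes \(K^\eta(X,P_X)\) and \(K^\eta_z\)
are acyclic for henselian \(X\). The sheafification of \(U\mapsto K(U-S)\)
is acyclic outside \(S\). Lemma~\ref{lem:hensel}(1) therefore shows that
\(\Theta(K)\) has zero stalks. Finally \(E^\eta(X,-)\) is a filtered colimit
of presheaves with Nisnevich descent, so \(\Theta(E)=0\). It follows that
\(\Theta(F)\) is negligible.
\end{proof}

\subsection{Correspondences with poles}

Let \(G=\Ztr(W)\) with \(W\in\Sm\). Define
\[
 G'(X,U)=\colim_SG(U-S),
\]
where \(S\) now runs over all closed subsets of \(U\) that are quasi-finite
over \(X\). Restriction of cycles to dense opens is injective, so
\(G\subset G^\eta\subset G'\). On \(U=P_X\) the last two agree.

\begin{lemma}\label{lem:parts}
Let \(G\subset A\subset B\subset G'\) be subpresheaves of groups. Suppose
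that a section of \(G'\) lies in \(A\) whenever it does so \'etale locally
on \(U\). For henselian local \(X\),
\[
 H^0(B/A)(X)=\bigoplus_zB_z/A_z.
\]
Moreover, the maps \(\RG(G^\eta/G)\leftarrow H^0(G^\eta/G)\to H^0(G'/G)\)
are equivalences on Nisnevich stalks.
\end{lemma}

\begin{proof}
Represent a section on a Nisnevich cover by elements \(b_i\in B(X,U_i)\).
Each \(b_i\) lies in \(G\) on some \(U_i-S_i\), with \(S_i\) quasi-finite
over \(X\). The images of these opens cover an open subset \(P_X-S\)
containing the generic point of the closed fiber, so \(S\in\cS(X)\). Over
\(P_X-S\), every \(b_i\) lies in \(A\) \'etale locally, hence lies in \(A\).
Thus the section is supported on \(S\).

Let \(Q\) be the union over \(S\in\cS(X)\) of the subsheaves of sections
supported on \(S\). We have shown that \(Q\) contains all global sections.
By Lemma~\ref{lem:hensel}(2), its stalk at \(z\) is \(B_z/A_z\).
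Part (1) of that lemma gives the formula.

Part (1) also gives \(\RG(G^\eta/G)(X)=\bigoplus_zG^\eta_z/G_z\), and
part (2) gives \(G^\eta_z=G'_z\). Finiteness of the closure of a cycle is an
\'etale local condition, so the formula applies with \(A=G\) and \(B=G'\).
This proves the last assertion.
\end{proof}

\section{The divisor trace and cancellation}\label{sec:trace}

\subsection{Removing the poles from one factor}

Fix \(Y\in\Sm\), put \(G=\Ztr(Y\times\Gm)\), and write \(f\) for the
coordinate on this \(\Gm\). Let \(G^\rat(X,U)\subset G'(X,U)\) consist of
the cycles for which the image of the support in \(U\times Y\) has closure
finite over \(U\). Thus only \(f\) is allowed to degenerate. The condition
is stable under pullback and \'etale local on \(U\), and
\(G\subset G^\rat\).

Replacing \(f\) by \(1\) defines an idempotent \(\pi\) on \(G\),
\(G^\eta\), \(G^\rat\), and \(G'\). A tilde denotes its kernel, which is a
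direct summand. Since \(\pi G^\rat=\pi G\), we may put
\[
 D_Y=H^0(G^\rat/G)=H^0(\tG^\rat/\tG).
\]

\begin{lemma}\label{lem:contract}
The presheaves \(X\mapsto\tG'(X,P_X)\) and \(H^0(\tG'/\tG^\rat)\) are
ind-contractible.
\end{lemma}

\begin{proof}
Let \(Z\) be the support of a cycle in \(G(U-S)\). Its geometric fibers over
\(X\) have dimension at most one. On each one-dimensional component of a
fiber, \(t\) is nonconstant. For \(d\geq1\), let \(G'_d\subset G'\) consist
of the cycles such that, on each of these components, \(t\) and \(f\)
satisfy a nonzero polynomial equation of degree at most \(d\) in each
variable. This is a subpresheaf preserved by \(\pi\). The image of \(Z\) in
\(P_X\times\Gm\) is constructible, with fibers of dimension at most one.
Noetherian induction on \(X\) bounds their degrees, so
\(G'=\bigcup_dG'_d\).

Take a cycle in \(G'_d(X,U)\), and define \(f_s\) by \eqref{eq:homotopy}
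with \(N=d+1\) and \(s=b/a\). Consider the closed subset of
\(Z\times\Pp^1_s\) where \(t\in\{0,\infty\}\), or \(a+bt^N=0\), or
\(af+bt^N=0\). It is quasi-finite over \(X\times\Pp^1_s\). Otherwise some
one-dimensional fiber component would satisfy \(f=ct^N\) with \(c\neq0\).
This irreducible equation has degree \(N>d\) in \(t\), which is excluded.

Remove from \((U-S)\times\Pp^1_s\) the image of this subset, which is
closed and quasi-finite over \(X\times\Pp^1_s\). Over the complement,
\(f_s\) is a unit near the support. Push the constant family of cycles
forward by replacing \(f\) with \(f_s\). Such pushforwards of relative cycles
commute with base change \cite[\S3.6]{SV}. We obtain a natural homomorphism
\[
 H:G'_d(X,U)\longrightarrow G'(X\times\Pp^1,U\times\Pp^1)
\]
whose values at \(s=0\) and \(s=\infty\) are the inclusion and \(\pi\).

Substituting \(f=f_s(1+st^N)-st^N\) in the equations, for \(s\neq\infty\),
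shows that \(H\) lands in \(G'_{d(d+2)}\). It commutes with \(\pi\). It
preserves \(G^\rat\), since it does not change the coordinates in
\(U\times Y\). Hence the transition from \(d\) to \(d(d+2)\) is
\(\Pp^1\)-null on both \(\tG'_d(X,P_X)\) and
\(H^0(\tG'_d/(\tG'_d\cap G^\rat))\). Their colimits over \(d\) are the two
presheaves in the statement.
\end{proof}

\begin{proposition}\label{prop:D}
The connecting map \(D_Y\to\RG(\tG)[1]\) is a weak equivalence.
\end{proposition}

\begin{proof}
We have \(\tG^\eta(X,P_X)=\tG'(X,P_X)\). By Proposition~\ref{prop:generic}
and Lemma~\ref{lem:contract}, \(\RG(\tG^\eta)\) is negligible. So the
connecting map \(\RG(\tG^\eta/\tG)\to\RG(\tG)[1]\) is a weak equivalence.
By the last assertion of Lemma~\ref{lem:parts}, so is
\(H^0(\tG'/\tG)\to\RG(\tG)[1]\). The formula in that lemma shows that
\[
 0\longrightarrow D_Y\longrightarrow H^0(\tG'/\tG)
 \longrightarrow H^0(\tG'/\tG^\rat)\longrightarrow0
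\]
is exact on stalks. Its last term is negligible by
Lemma~\ref{lem:contract}.
\end{proof}

\subsection{The trace}

Let \(Z\in G^\rat(X,U)\) be an integral cycle, finite over \(U-S\), with
\(X\) connected. Let \(\overline Z\) be its closure in
\(U\times Y\times\Pp^1_f\). Define a cycle on \(U\times Y\) by
\[
 \dv(Z)=\overline Z\cdot\{f=0\}-\overline Z\cdot\{f=\infty\},
\]
and extend the definition by linearity.

\begin{lemma}\label{lem:div}
This construction, followed by projection to \(Y\), defines a map of
presheaves \(\dv:D_Y\to\Ztr(Y)\) on \(\Sm\).
\end{lemma}

\begin{proof}
Let \(B\subset U\times Y\) be the part over \(S\) of the closure of the
image of \(Z\). It is finite over \(U\) and quasi-finite over \(X\). Over
\(U-S\) we have \(\overline Z=Z\), and the rest of \(\overline Z\) lies in
\(B\times\Pp^1_f\). Thus \(\overline Z\) has dimension \(\dim X+1\) and
fibers of dimension at most one over \(X\). The cycle \(\dv(Z)\) has pure
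dimension \(\dim X\) and is supported in \(B\).

The construction commutes with \'etale maps in \(U\) and vanishes on \(G\).
Cycles satisfy \'etale descent, so a section of \(D_Y(X)\) gives a cycle on
\(P_X\times Y\). Its components are finite over \(P_X\) and quasi-finite
over \(X\), hence finite over \(X\). It is therefore a finite correspondence
from \(X\) to \(\Pp^1\times Y\).

It remains to check base change along \(\varphi:X'\to X\), with \(X'\)
connected. By the bounds on fiber dimensions, the inverse images of
\(\overline Z\) and of its intersections with \(f=0,\infty\) have the
expected dimensions. Associativity of proper intersections
\cite[Chapter~V]{Serre} gives
\[
 \varphi^*\bigl(\overline Z\cdot\{f=c\}\bigr)
 =(\varphi^*\overline Z)\cdot\{f=c\}\qquad(c=0,\infty).
\]
The cycle \(\varphi^*\overline Z\) is the closure of \(\varphi^*Z\) plus
components lying over \(\varphi^{-1}S\). Those have dimension \(\dim X'+1\)
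and lie in \(\varphi^{-1}B\times\Pp^1_f\), where
\(\dim\varphi^{-1}B\leq\dim X'\). Each is thus a product with
\(\Pp^1_f\), and its contributions at \(0\) and \(\infty\) cancel.
\end{proof}

\begin{proposition}\label{prop:trace}
For \(X,Y\in\Sm\) and \(n\in\Z\) there are homomorphisms
\[
 \tr:\Hom_\cW\bigl(M(X)[n]\otimes M(\Pp^1),M(Y)\otimes M(\Pp^1)\bigr)
 \longrightarrow\Hom_\cW\bigl(M(X)[n],M(Y)\bigr),
\]
natural for morphisms of schemes in \(X\), with the following properties.
\begin{enumerate}
\item For \(\beta:M(X)[n]\to M(Y)\), one has \(\tr(\beta\otimes e)=\beta\).
\item For \(V\in\Sm\), one has
\(\tr(\id_{M(V)}\otimes\alpha)=\id_{M(V)}\otimes\tr(\alpha)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(E_Y=(\gamma^*L\tG)^{\Pp^1}[1]\). By Propositions~\ref{prop:D}
and~\ref{prop:W}(1), the maps
\[
 \delta:D_Y\to\RG(\tG)[1]\to E_Y,\qquad\iota:\Ztr(Y)\to\gamma^*M(Y)
\]
are weak equivalences in \(\cP\). The sheaf \(\gamma^*M(Y)\) is
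\(\Pp^1\)-homotopy invariant. Hence there is a map
\(\tau_Y:E_Y\to\gamma^*M(Y)\), unique up to homotopy, with
\(\tau_Y\delta\simeq\iota\circ\dv\). Regard \(\id\otimes\partial\) as a map
\(M(Y)\otimes M(\Pp^1)\to L\tG[1]\), and define
\[
 \tr(\alpha)=\tau_Y\bigl((\id\otimes\partial)\circ\alpha\bigr).
\]

For (1), let \(u:\gamma^*M(Y)\to E_Y\) be the tensor product with
\(\partial\). Given \(\beta\in\Cor(X,Y)\), its product with the graph
\(f=t\) lies in \(G^\rat\) on \(X\times A_0\) and in \(G\) on
\(X\times\Gm\). Together with zero on \(X\times A_\infty\), it defines
\(\nu(\beta)\in D_Y(X)\). This gives a map of presheaves
\(\nu:\Ztr(Y)\to D_Y\) with \(\dv\circ\,\nu=\id\). The two local lifts are
natural in \(\beta\). So \(\delta\nu\) is given by the \v Cech cocycle
\(\beta\times([t]-[1])\), which also represents \(u\iota\) once the sign of
\(\partial\) is fixed. Thus \(\tau_Yu\iota\simeq\iota\). Since \(\iota\) is
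a weak equivalence, \(\tau_Yu\simeq\id\). Now use \(\partial e=\partial\).

For (2), product with the diagonal of \(V\) sends cycles for \((X,U)\) and
\(Y\) to cycles for \((V\times X,V\times U)\) and \(V\times Y\). It preserves
\(G\) and \(G^\rat\) and commutes with \(\dv\). On \(G\) it induces the
tensor product with \(\Ztr(V)\). Hence the two composites in
\[
\begin{matrix}
 E_Y&\longrightarrow&(E_{V\times Y})^V\\
 \downarrow&&\downarrow\\
 \gamma^*M(Y)&\longrightarrow&\bigl(\gamma^*M(V\times Y)\bigr)^V
\end{matrix}
\]
agree after precomposition with \(\delta\). The lower right term is a
\(\Pp^1\)-homotopy invariant sheaf, so they are homotopic.
\end{proof}

\begin{theorem}\label{thm:W}
The functors \(-\otimes T:\cW\to\cW\) and
\(\Sigma^\infty:\cW\to\cW[T^{-1}]\) are fully faithful.
\end{theorem}

\begin{proof}
Put \(A=M(X)[n]\) and \(B=M(Y)\). Extend maps on the summand \(T\) by zero
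to \(M(\Pp^1)\). Proposition~\ref{prop:trace}(1) shows that
\(\Hom(A,B)\to\Hom(A\otimes T,B\otimes T)\) is injective.

Let \(\alpha:A\otimes T\to B\otimes T\). For \(i=1,2\), let
\(\alpha_i:A\otimes T\otimes T\to B\otimes T\otimes T\) apply \(\alpha\)
with the \(i\)-th copy of \(T\) and the identity on the other. These maps
are conjugate by the symmetry, so they are equal by Lemma~\ref{lem:swap}.
Take the trace in the second copy, for the schemes \(X\times\Pp^1\) and
\(Y\times\Pp^1\). Property (1) gives \(\tr(\alpha_1)=\alpha\). The
idempotent \(e\) is a difference of two morphisms of schemes. Property (2)
and naturality in the source therefore give
\(\tr(\alpha_2)=\tr(\alpha)\otimes e\). Thus
\(\alpha=\tr(\alpha)\otimes\id_T\).

It follows that \(N\to\uHom(T,N\otimes T)\) is an equivalence for
\(N=M(Y)\). Both sides preserve colimits by Proposition~\ref{prop:W}(3), so
it is an equivalence for every \(N\). By Lemma~\ref{lem:swap}, the formal
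inversion is the sequential colimit along \(-\otimes T\)
\cite[Corollary~2.22]{Robalo}. The transition functors are fully faithful
and preserve compact objects, which proves the second assertion.
\end{proof}

\section{Comparison with logarithmic motives}\label{sec:comparison}

This section twice uses an element \(p\) of the homotopy ring of the
algebra represented by \(\Gm\). For a module \(N\), write \(N[p^{-1}]\) for
the telescope of multiplication by \(p\). This is an exact functor of \(N\).
The device is a variant of Hoyois's idempotent decomposition of \(\Gm\) in
\(\MS\) \cite[\S2]{Hoyois}. It also parallels Chen's use of scaling to
recognize sections with log poles \cite[Proposition~3.5]{Chen}.

\subsection{Blow-ups and deloopings}

\begin{lemma}\label{lem:blowup}
Let \(B\to\A^n\) be the blow-up of the origin, with exceptional divisor
\(E\). Then \(M(B)/M(E)\to M(\A^n)/M(0)\) is an equivalence in \(\cW\).
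\end{lemma}

\begin{proof}
Since \([1]=[0]\) in \(M(\Pp^1)\), Mayer--Vietoris gives
\(p:\one\to M(\Gm)\) with images \([1]-[0]\) in \(M(A_0)\) and zero in
\(M(A_\infty)\). Scaling makes the motives below modules over
\(M(\Gm)\). If an action extends to the monoid \(A_\infty\), then \(p\) acts
by zero. This applies to the trivial actions on \(E\) and on the origin.
The actions on \(B\) and \(\A^n\) extend to \(A_0\), with \(0\) acting by
the retractions to \(E\) and to the origin. Hence \(p\) is invertible on the
two quotients in the statement. It suffices to prove that
\(M(B)[p^{-1}]\simeq M(\A^n)[p^{-1}]\).

By \eqref{eq:scaling}, the action on \(M((\Pp^1)^i\times A_\infty^{n-i})\)
is homotopic to the action on the last \(n-i\) factors. So \(p\) acts by
zero. Mayer--Vietoris now shows that inverting \(p\) kills
\[
 M\bigl((\Pp^1)^n\bigr)/M\bigl((\Pp^1)^n-0\bigr)\simeq M(\A^n)/M(\A^n-0).
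\]
The scheme \(B\) is a line bundle over \(E\). The case \(n=1\) and a finite
trivializing cover show that inverting \(p\) also kills \(M(B)/M(B-E)\).
Since \(B-E=\A^n-0\), the claim follows.
\end{proof}

\begin{proposition}\label{prop:image}
For \(F\in\cW\), the sheaf \(\gamma^*F\) is the restriction of an object of
\(\logSH^\eff(k)\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blowup}, tensor products, and Zariski descent, \(M\) sends
elementary blow-up squares to pushouts. It therefore induces a symmetric
monoidal functor \(\MS_k\to\cW[T^{-1}]\). Let \(E\in\MS_k\) be the image of
\(\Sigma^\infty F\) under the right adjoint. Theorem~\ref{thm:W} gives
\(\Omega^\infty E\simeq\gamma^*\Omega^\infty\Sigma^\infty F\simeq\gamma^*F\),
where \(\Omega^\infty\) is right adjoint to projective-line stabilization.
By (I4), \(E\) is the restriction of some \(E'\in\logSH(k)\). Thus
\(\gamma^*F\simeq\lambda^*\Omega^\infty E'\).
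\end{proof}

\subsection{Forgetting log transfers}

\begin{proposition}\label{prop:forget}
If a map in \(\Pltr\) becomes invertible in \(\logDM^\eff(k,\Z)\), its
underlying map becomes invertible in \(\logSH^\eff(k)\). Consequently
\(\gamma^*\) commutes with the two localization functors.
\end{proposition}

\begin{proof}
Since \(\gamma^*\) preserves colimits, it suffices to treat the generating
relations. The complex of log correspondences attached to a strict Nisnevich
square is strict Nisnevich locally acyclic \cite[Theorem~1.2.1]{BPO}.
It remains to treat the projection from \(Y\times\bx\), for a fixed smooth
pair \(Y\).

For a smooth pair \(W\), let \(m(W)\) and \(F(W)\) be the images in
\(\logSH^\eff(k)\) of \(\Sigma^\infty_+W\) and
\(\gamma^*\Zltr(Y\times W)\). An action of a commutative monoid \(J\) on
\(W\) makes \(F(W)\) a module over \(m(J)\). We must show that
\(Q=\fib(F(\bx)\to F(k))\) is zero. The marked line is covered by \(A_0\)
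and the monoid \(C=(A_\infty,\{\infty\})\), which represents the sections of
the log structure. Since \(m(\bx)\simeq\one\), there is
\(p:\one\to m(\Gm)\) with images \([1]-[0]\) in \(m(A_0)\) and zero in
\(m(C)\).

\smallskip
\noindent\emph{Correspondences to the marked chart.}
We claim that the action gives an equivalence
\begin{equation}\label{eq:induction}
 m(C)\otimes_{m(\Gm)}F(\Gm)\xrightarrow{\sim}F(C).
\end{equation}
This holds already on strict Nisnevich stalks. Let \(X\) be henselian local,
with boundary equations \(x_1,\ldots,x_r\). The group \(\Ox(X)\) acts freely
on \(C(X)\), with orbits represented by the monomials \(x^v\) for
\(v\in\mathbb N^r\). The map on stalks is therefore
\[
 \bigoplus_{v\in\mathbb N^r}\lCor(X,Y\times\Gm)\longrightarrow
 \lCor(X,Y\times C),
\]
given on the summand \(v\) by multiplying \(t^{-1}\) by \(x^v\).
The normalization of an elementary log correspondence is local and has the
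log structure pulled back from \(X\). On it, admissibility for \(C\) says
that \(t^{-1}\) is a unit times \(x^v\). The exponent is unique, since the
correspondence is finite and surjective over \(X\). Multiplication by
\(x^v\) is an automorphism over the interior. It thus gives a bijection from
the elementary correspondences to \(Y\times\Gm\) onto those to \(Y\times C\)
with exponent \(v\). This proves \eqref{eq:induction}.

\smallskip
\noindent\emph{The element \(p\) is invertible on \(Q\).}
It acts as \([1]-[0]\), hence invertibly, on \(\fib(m(A_0)\to\one)\) and on
\(\fib(F(A_0)\to F(k))\). There are equivalences of \(m(\Gm)\)-modules
\[
 m(C)/m(\Gm)\simeq m(\bx)/m(A_0)\simeq\fib(m(A_0)\to\one)[1].
\]
By \eqref{eq:induction}, \(p\) is invertible on
\(F(C)/F(\Gm)\simeq F(\bx)/F(A_0)\). The object \(Q\) is an extension of
this quotient by \(\fib(F(A_0)\to F(k))\), so \(Q\simeq Q[p^{-1}]\).

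\smallskip
\noindent\emph{The localization vanishes.}
The element \(p\) acts by zero on the \(m(C)\)-modules \(F(k)\), \(F(C)\),
and \(F(A_\infty)\). The maps \(F(\bx)\to F(\Pp^1)\) and
\(F(C)\to F(A_\infty)\) have the same cofiber. Hence
\(Q[p^{-1}]\simeq F(\Pp^1)[p^{-1}]\).

Let \(\rho^*:\Ptr\to\Pltr\) be precomposition with the underlying-scheme
functor. Every finite correspondence to a scheme with trivial log structure
is admissible, so \(\rho^*\Ztr(V)=\Zltr(V)\). For \(B\in\Ptr\), let
\(\Xi(B)\) be the image of \(\gamma^*(\Zltr(Y)\otimes\rho^*B)\) in
\(\logSH^\eff(k)\). The functor \(\Xi\) preserves colimits and inverts the
Nisnevich relations, so it factors through \(\cN\). It kills \(\cR\) by
Lemmas~\ref{lem:negligible} and~\ref{lem:rational}, and therefore inverts
\(\kappa\). By \eqref{eq:scaling}, scaling and projection induce homotopic
maps \(F(\Gm\times\Pp^1)\to F(\Pp^1)\). Thus \(p\) acts on \(F(\Pp^1)\)
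through its augmentation, which is zero. We conclude that \(Q=0\).

The last assertion follows because \(\gamma^*\) also preserves local
objects.
\end{proof}

\subsection{The two theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
With or without transfers, the underlying-scheme functor is left adjoint to
the inclusion of trivial log structures. Hence \(\lambda_\sharp\) is
\(\rho^*\) followed by localization. The conservative functor \(\gamma^*\)
commutes with \(\lambda^*\) and \(\rho^*\). By
Proposition~\ref{prop:forget} it commutes with \(\lambda_\sharp\),
compatibly with units and counits.

The counit with transfers is thus an equivalence by (I3), so \(\lambda^*\)
is fully faithful. For \(F\in\cW\), the unit is an equivalence by (I3) and
Proposition~\ref{prop:image}. Conversely, restrictions of log motives are
\(\Pp^1\)-homotopy invariant, so they lie in \(\cW\) by
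Proposition~\ref{prop:W}(2). The essential image is therefore \(\cW\).
The symmetric monoidal localizations \(L\) and \(\lambda_\sharp\) of \(\cN\)
have the same local objects, and so they agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
The equivalence \(\cW\simeq\logDM^\eff(k,\Z)\) sends \(T\) to \(\Z(1)[2]\).
Theorem~\ref{thm:W} gives the integral case. In general,
\(\logDM^\eff(k,R)\) is the category of \(R\)-modules in the integral
category \cite[Lemma~2.5]{Chen}. Forgetting the action is conservative and
commutes with \(-\otimes T\) and \(\uHom(T,-)\). So
\(N\to\uHom(T,N\otimes T)\) is an equivalence for every \(R\)-module \(N\).
The assertion about \(\Sigma^\infty\) follows as in Theorem~\ref{thm:W}.
\end{proof}

\section{The homotopy heart and further consequences}\label{sec:consequences}

The heart of the homotopy \(t\)-structure on \(\logDM^\eff(k,R)\) consists
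of the strictly \(\bx\)-invariant sheaves with log transfers. Such a sheaf
is zero if it vanishes on function fields
\cite[Theorems~5.7 and~5.10]{BM}. For \(F\) in the heart, put
\(F\langle1\rangle=\pi_0(F\otimes T[-1])\) and
\(F_{-1}=\uHom(T[-1],F)\).

\begin{corollary}[Cancellation on the heart]
For \(F,G\) in the heart, there are natural isomorphisms
\[
 F\simeq F\langle1\rangle_{-1},\qquad
 \Hom(F,G)\simeq\Hom\bigl(F\langle1\rangle,G\langle1\rangle\bigr).
\]
\end{corollary}

\begin{proof}
The object \(T[-1]\) is a retract of \(M(\Gm)\), by the proof of
Lemma~\ref{lem:swap}. So it is connective, and \(\uHom(T[-1],-)\) is left
\(t\)-exact. The projective line over a field has Nisnevich cohomological
dimension one. For connective \(N\), the negative homotopy sheaves of
\(\uHom(T[-1],N)\) therefore vanish on function fields, and hence vanish.
Thus the functor is \(t\)-exact. Apply \(\pi_0\) to
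\(F\simeq\uHom(T[-1],F\otimes T[-1])\) to get the first isomorphism. The
second follows by adjunction.
\end{proof}

\begin{corollary}[Projective-line localization]
For \(N\in\logDM^\eff(k,R)\), the universal \(\Pp^1\)-local object under
\(N\) is the cofiber of the evaluation \(\uHom(R(1),N)(1)\to N\).
\end{corollary}

\begin{proof}
An object is \(\Pp^1\)-local exactly when \(\uHom(R(1),-)\) kills it.
The cofiber has this property by Theorem~\ref{thm:cancel}. The source of the
evaluation is a Tate twist, so its mapping spectrum to any local object is
zero.
\end{proof}

\begin{corollary}[Effective duality]
Let \(X\) be smooth and projective of pure dimension \(d\). For
\(A,B\in\logDM^\eff(k,R)\), there is a natural isomorphism
\[
 \Hom\bigl(A\otimes M(X),B(d)[2d]\bigr)\simeq\Hom\bigl(A,B\otimes M(X)\bigr).
\]
\end{corollary}

\begin{proof}
In \(\MS_k\), the dual of \(X_+\) is the Thom spectrum of the negative
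tangent bundle \cite[Theorem~1.1]{AHIdual}. The symmetric monoidal functor
\(\MS_k\to\logDM(k,R)\) factors through modules over the image of the unit
under its right adjoint. This ring is oriented by the first Chern class,
because \(T\simeq\Ox[1]\) integrally. The Thom isomorphism
\cite[\S6]{AHI} shows that \(M(X)\) has dual \(M(X)(-d)[-2d]\) in
\(\logDM(k,R)\). This gives the formula in the stable category.
Theorem~\ref{thm:cancel} identifies its two sides with the effective groups.
\end{proof}

\begin{remark}[Scope of the proof]
In the two main theorems, perfectness of \(k\) is used only through (I1).
The inputs (I2)--(I4) enter only in the comparison with log motives, so
Theorem~\ref{thm:W} is independent of them. We do not treat the \'etale
variants. We also do not remove resolution of singularities from the
comparison of proper log motives with Voevodsky motives in
\cite[Theorem~8.2.17]{BPO}.
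\end{remark}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois, and R.~Iwasa,
\emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic
K-theory}, J. Amer. Math. Soc. \textbf{38} (2025), 243--289.

\bibitem{AHIdual} T.~Annala, M.~Hoyois, and R.~Iwasa,
\emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem{BM} F.~Binda and A.~Merici,
\emph{Connectivity and purity for logarithmic motives},
J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{BPO} F.~Binda, D.~Park, and P.~A.~\O stv\ae r,
\emph{Triangulated categories of logarithmic motives over a field},
Ast\'erisque \textbf{433} (2022).

\bibitem{BPOh} F.~Binda, D.~Park, and P.~A.~\O stv\ae r,
\emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{Chen} X.~Chen,
\emph{Logarithmic Suslin rigidity and comparisons of logarithmic motives},
arXiv:2611.39983.

\bibitem{Gaitsgory} D.~Gaitsgory,
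\emph{Contractibility of the space of rational maps},
Invent. Math. \textbf{191} (2013).

\bibitem{Hoyois} M.~Hoyois,
\emph{Remarks on the motivic sphere without \(\A^1\)-invariance},
arXiv:2410.16757.

\bibitem{MVW} C.~Mazza, V.~Voevodsky, and C.~Weibel,
\emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.

\bibitem{MericiSaito} A.~Merici and S.~Saito,
\emph{Cancellation theorems for reciprocity sheaves}, arXiv:2001.07902.

\bibitem{Opdan} N.~Opdan,
\emph{Logarithmic motives with compact support}, arXiv:2301.01099.

\bibitem{Park} D.~Park,
\emph{Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem{Robalo} M.~Robalo,
\emph{K-theory and the bridge from motives to noncommutative motives},
Adv. Math. \textbf{269} (2015).

\bibitem{Saito} S.~Saito,
\emph{Reciprocity sheaves and logarithmic motives}, arXiv:2107.00381.

\bibitem{Serre} J.-P.~Serre, \emph{Local algebra}, Springer, 2000.

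\bibitem{Suslin} A.~Suslin,
\emph{On the Grayson spectral sequence},
Proc. Steklov Inst. Math. \textbf{241} (2003).

\bibitem{SV} A.~Suslin and V.~Voevodsky,
\emph{Relative cycles and Chow sheaves}, in Cycles, transfers, and motivic
homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem{Tang} L.~Tang,
\emph{The \(\Pp^1\)-motivic Gysin map}, arXiv:2604.24888.

\bibitem{Voevodsky} V.~Voevodsky,
\emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685.

\end{thebibliography}
\end{document}
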